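\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\reg{\operatorname{reg}}
\def\depth{\operatorname{depth}}
\def\ord{\operatorname{ord}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\coker{\operatorname{coker}}
\def\mm{{\mathfrak m}}
\def\mb{\bar{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\nb{\bar{\mathfrak n}}
\def\q{{\mathfrak q}}
\def\cc{{\mathfrak c}}
\def\uu{{\mathbf u}}

\begin{document}

\title{Rigidity of Hilbert functions\\ and maximal first Hilbert coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first Hilbert coefficient of a Cohen-Macaulay local ring of dimension $d$, multiplicity $e$ and embedding codimension $h$ is at most $\binom e2-\binom h2$. We prove Valla's conjecture that equality determines the Hilbert function, and we show that it forces the associated graded ring to have depth at least $d-1$. For rings containing a field, the same conclusions hold when the coefficient is one less than the bound, and both can fail when it is two less. These results come from a description of the rings near the bound as birational extensions of hypersurface rings.
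\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert function of a local ring $(A,\mm)$ is a basic measure of its singularity. It is the Hilbert function of the associated graded ring $G(A)=\oplus_{n\ge0}\mm^n/\mm^{n+1}$, whose depth may be small even when $A$ is Cohen-Macaulay. For this reason it is much harder to control than the Hilbert polynomial. Nevertheless, extremal values of the Hilbert coefficients often determine the whole function. This phenomenon is called rigidity \cite{EV,Sa2}. The aim of this paper is to establish rigidity at the upper end of the range of the first Hilbert coefficient. \par

Let $A$ be a Cohen-Macaulay local ring of dimension $d\ge1$ which is not regular. Write its Hilbert series as
$$H_A(z)=\sum_{n\ge0}\ell(\mm^n/\mm^{n+1})z^n=\frac{Q(z)}{(1-z)^d},$$
and set $e_i=Q^{(i)}(1)/i!$. Let $e=e_0$ be the multiplicity and $h=\ell(\mm/\mm^2)-d$ the embedding codimension. Elias \cite{El1} proved the sharp bound
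$$e_1\le\binom e2-\binom h2.$$
Elias and Valla \cite{EV} found the Hilbert function of the one-dimensional rings which attain it. Our starting point is the conjecture of Valla that their formula holds in every dimension (see \cite{Va,RV3}). \medskip

\noindent{\bf Conjecture}. If $e_1=\binom e2-\binom h2$, then
$$H_A(z)=\frac{1+hz+z^{h+1}+z^{h+2}+\cdots+z^{e-1}}{(1-z)^d}.$$ \smallskip

The conjecture is clear for $h=1$, and it follows from a theorem of Sally \cite{Sa1} for $e=h+1$. For $e=h+2$ it follows from the solution of Sally's conjecture by Rossi and Valla \cite{RV1} and Wang \cite{Wa}. The difficulty lies in the passage from a curve section of $A$ back to $A$. If $h\ge2$ and $e\ge h+2$, the associated graded ring of the curve section has depth zero. So Sally's descent does not apply, and it is not clear that the equations of this graded ring lift to $G(A)$. \par

We prove the conjecture with no further assumption on $A$ (Theorem \ref{main}). In fact, we determine $G(A)$ as a module. For $h\ge2$ and $e\ge h+2$ we find a polynomial ring $P$ in $d+1$ variables and an isomorphism of graded $P$-modules
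$$G(A)\cong P/(\Psi)\oplus C(-1),$$
where $\Psi$ is a form of degree $e$ and $C$ is a linearly presented Cohen-Macaulay module of codimension two. Hence $G(A)$ has depth $d-1$ and Castelnuovo-Mumford regularity $e-1$. The proof uses the Ratliff-Rush filtration of a curve section to find $h$ relations among the generators of $\mm$. The Hilbert-Burch theorem then allows us to raise the order of these relations step by step, until their determinant produces $\Psi$. \par

It is natural to ask how far below the bound this behavior persists. We call
$$c:=\binom e2-\binom h2-e_1$$
the {\em defect} of $A$. If $A$ contains a field and $c=1$, we show that $\depth G(A)\ge d-1$ and
$$H_A(z)=\frac{1+hz+z^h+z^{h+2}+\cdots+z^{e-1}}{(1-z)^d}$$
(Theorem \ref{next}). This is best possible. For $c=2$ the numbers $d,e,h$ need not determine the Hilbert function, and $G(A)$ can have depth $d-2$ (Examples \ref{nonrigid} and \ref{depth}). \par

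Behind these results is a structure theorem. Assume that $A$ is complete with an infinite coefficient field, $h\ge 2$, $c\ge1$ and $e\ge h+2c+1$. Then $A$ is a finite birational extension of a hypersurface ring $A_0$ of multiplicity $e$. The quotient $A/A_0$ is the canonical module $N$ of a Cohen-Macaulay ring of codimension two, and
$$H_A(z)=H_{A_0}(z)+zH_N(z)$$
(Theorem \ref{structure}). Conversely, every such canonical module occurs for all large $e$. This describes {\em all Hilbert functions with given $d,h,c$ and large multiplicity} in terms of rings of codimension two and dimension $d-1$ (Corollary \ref{all}). \par

We note that Rossi and Valla \cite{RV2} used the Hilbert function of the Ratliff-Rush filtration to extend the bound of Elias to $\mm$-primary ideals. Our first section is close to their work in spirit. Related bounds and their extremal cases are studied in \cite{DEH,El2,ERV}. For rigidity at the lower end of the range of $e_1$ we refer to \cite{EV,Pu,RV3}. \par

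The paper has four sections. Section 1 deals with the Ratliff-Rush filtration of a curve section. The conjecture is proved in Section 2. Section 3 contains the structure theorem and the case $c=1$. In Section 4 we construct rings with prescribed module $N$ and give the examples with $c=2$.


\section{Ratliff-Rush filtration of a curve section}

Let $(A,\mm)$ be a Cohen-Macaulay local ring of dimension $d\ge1$ with residue field $k$ and $h\ge1$. Replacing $A$ by $A[X]_{\mm A[X]}$ or by its completion does not change the Hilbert series, nor the depth and the regularity of $G(A)$. So we assume that $k$ is infinite. \par

Fix a superficial sequence $x_1,\dots,x_d$ of $\mm$ and put
$$J'=(x_1,\dots,x_{d-1}),\qquad B=A/J',\qquad \mb=\mm/J',\qquad x=x_d.$$
We use the same letter for an element of $A$ and its image in $B$. The following facts are standard \cite[Chapter 1]{RV3}. The ring $B$ is Cohen-Macaulay of dimension one and has the same invariants $e,e_1,h$ as $A$. The element $x$ is a non-zerodivisor of $B$ and generates a reduction of $\mb$. The elements $x_1,\dots,x_d$ are part of a minimal basis of $\mm$, so that $J'\cap\mm^2=J'\mm$. \par

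Let $B'=B[\mb/x]$ be the blowup of $B$. It is a finite birational extension of $B$ with $\mb B'=xB'$ and $\mb^n=x^nB'$ for $n\gg0$ (see \cite{Li}). Hence $D:=B'/xB'$ is a $k$-algebra of dimension $e$, and $e_1=\ell(B'/B)$. The ideals
$$F_n:=B\cap x^nB'$$
are the Ratliff-Rush closures of the powers of $\mb$. Note that $F_1=\mb$. \par

For $u\in F_n$ we call the residue class of $u/x^n$ in $D$ the {\em $n$-th symbol} of $u$. The $n$-th symbols form a subspace $V_n\cong F_n/F_{n+1}$ of $D$. We have
$$k=V_0\subseteq V_1\subseteq V_2\subseteq\cdots,\qquad V_mV_n\subseteq V_{m+n},$$
and $V_1$ generates the $k$-algebra $D$.

\begin{Lemma}\label{growth}
{\rm(i)} If $V_n\ne D$, then $V_1V_n\not\subseteq V_n$. In particular, $\dim V_{n+1}>\dim V_n$. \par
{\rm(ii)} If $V_n=D$, then $F_n=x^nB'$. \par
{\rm(iii)} $e_1=\sum_{n\ge0}(e-\dim V_n)$.
\end{Lemma}

\begin{proof}
If $V_1V_n\subseteq V_n$, then $V_n$ is an ideal of $D$ containing $1$. This proves (i). If $V_n=D$, then $x^mB'=F_m+x^{m+1}B'$ for all $m\ge n$. Since $x^mB'\subseteq B$ for $m\gg0$, we get (ii). For (iii) take $m\gg0$. Then
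$$\ell(B'/B)=\ell(B'/x^mB')-\ell(B/F_m)=me-\sum_{n<m}\dim V_n.\qedhere$$
\end{proof}

From now on we put $s:=e-h$. Since $\ell(\mb/x\mb)=e$ and $\ell(\mb/\mb^2)=h+1$, we have $\ell(\mb^2/x\mb)=s-1$. This length bounds the conductor of the blowup.

\begin{Proposition}\label{conductor}
We have $V_s=D$ and $F_s=x^sB'$.
\end{Proposition}

\begin{proof}
Let $t$ be the least integer with $V_t=D$. Consider the ideals
$$M_n=(\mb^2\cap F_{n+1})+x\mb,\qquad n\ge1.$$
They form a descending chain between $\mb^2$ and $x\mb$. Let $1\le n<t$. By Lemma \ref{growth}(i) there is an element $u\in\mb F_n\subseteq M_n$ whose $(n+1)$-th symbol is not in $V_n$. Suppose that $u\in M_{n+1}$. Write $u=u'+xb$ with $u'\in F_{n+2}$ and $b\in\mb$. Then $xb\in x^{n+1}B'$, so $b\in F_n$. The $(n+1)$-th symbol of $u$ is then the $n$-th symbol of $b$, a contradiction. \par
Thus $M_1\supsetneq M_2\supsetneq\cdots\supsetneq M_t$, which gives $t-1\le s-1$. The second assertion follows from Lemma \ref{growth}(ii).
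\end{proof}

We can now read off the defect from the spaces $V_n$. In particular, we recover the bound of Elias.

\begin{Corollary}\label{defect}
We have $c=\sum_{n=0}^{s-1}(\dim V_n-n-1)$, and every summand is non-negative. Moreover, $\dim V_n=n+1$ for $n<s-c$.
\end{Corollary}

\begin{proof}
Since $\sum_{n=0}^{s-1}(e-n-1)=\binom e2-\binom h2$, the formula follows from Lemma \ref{growth}(iii) and Proposition \ref{conductor}. By Lemma \ref{growth}(i), $\dim V_n\ge n+1$ for $n<s$. Suppose that $\dim V_n\ge n+2$ for some $n<s$. As $s+1\le e$, the same lemma gives $\dim V_m\ge m+2$ for $n\le m<s$. Hence $c\ge s-n$.
\end{proof}

If the defect is small, $B$ is close to a plane curve. To make this precise, we consider the following condition on an element $a\in\mm$ and an integer $j\ge2$:
\begin{equation}\tag{$*$}
\mb=(x,a)+F_j\quad\text{and}\quad F_j^2\subseteq x\mb.
\end{equation}
We write $\theta=a/x\in B'$ and $\q=(x_1,\dots,x_d,a)\subseteq A$.

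\begin{Lemma}\label{planar}
Assume that $s\ge\max\{c+2,2c+1\}$. Then $(*)$ holds with $j=s-c$ for some $a\in\mm$.
\end{Lemma}

\begin{proof}
By Corollary \ref{defect}, $\dim V_n=n+1$ for $n<j$. Since $j\ge2$, we can choose $a$ such that $V_1$ is spanned by the classes of $1,\theta$. Then $\theta$ generates $D$, so that $1,\theta,\dots,\theta^{e-1}$ give a basis of $D$. By comparing dimensions, $V_n$ is spanned by $1,\theta,\dots,\theta^n$ for $n<j$. This means that $F_n=(x,a)^n+F_{n+1}$ for $n<j$. Hence $\mb=(x,a)+F_j$. Since $2j\ge s+1$, Proposition \ref{conductor} gives $F_j^2\subseteq x^{s+1}B'=xF_s\subseteq x\mb$.
\end{proof}

\begin{Lemma}\label{lift}
Assume that $(*)$ holds. Then \par
{\rm(i)} the classes of $1,\theta,\dots,\theta^{e-1}$ form a basis of $D$, \par
{\rm(ii)} $x_1,\dots,x_d,a$ are part of a minimal basis of $\mm$, \par
{\rm(iii)} $\mm^n=\q^{n-1}\mm$ for all $n\ge1$.
\end{Lemma}

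\begin{proof}
As $F_j\subseteq F_2$, the space $V_1$ is spanned by $1,\theta$. This implies (i). Since $e\ge2$, the elements $x,a$ are linearly independent modulo $F_2$, hence modulo $\mb^2$. This implies (ii). By $(*)$ we have $\mb^2=(x,a)\mb$. Therefore $\mm^2=\q\mm+(J'\cap\mm^2)=\q\mm$, and (iii) follows.
\end{proof}


\section{Maximal first Hilbert coefficient}

We keep the notation of Section 1. Up to Theorem \ref{module} we assume that
$$c=0,\qquad h\ge2,\qquad s\ge2.$$
By Lemma \ref{planar} we can choose $a$ such that $(*)$ holds with $j=s$. \par

Let $P=k[X_1,\dots,X_d,Y]$. We view $G(A)$ as a graded $P$-algebra by sending $X_i$ and $Y$ to the initial forms of $x_i$ and $a$. By Lemma \ref{lift}, the map $P\to G(A)$ is injective in degree one and $G(A)$ is a finite $P$-module. The image of $P_n$ equals the image of $\q^n$ in $\mm^n/\mm^{n+1}$. \par

Let $\Lambda$ be an $h\times(h-1)$ matrix of linear forms of $P$. A {\em $\Lambda$-relation of order $n$} is a pair $(L,\uu)$ with the following properties:
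\begin{itemize}
\item $\uu$ is a column of $h-1$ elements of $A$ with $\mm=\q+(\uu)$,
\item $L$ is an $h\times(h-1)$ matrix over $\mm$ whose class modulo $\mm^2$ is $\Lambda$,
\item the entries of $L\uu$ belong to $\q^n$.
\end{itemize}

\begin{Lemma}\label{start}
There is a matrix $\Lambda$ which has a $\Lambda$-relation of order $2$ and whose reduction modulo $X_1,\dots,X_{d-1}$ has the form
$$\begin{pmatrix}
X& & & \\
-Y&X& & \\
 &\ddots&\ddots& \\
 & &-Y&X\\
\beta_1X&\cdots&\beta_{h-2}X&\beta_{h-1}X-Y
\end{pmatrix},\qquad X=X_d,\quad \beta_i\in k.$$
\end{Lemma}

\begin{proof}
By Lemma \ref{lift}(i) and Nakayama's Lemma, $B'=\sum_{i<e}B\theta^i$. Hence $F_s=x^sB'$ is generated by the elements $x^s\theta^i$, $i<e$. Those with $i\le s$ lie in $(x,a)$. Therefore $\mb=(x,a,u_1,\dots,u_{h-1})$, where $u_i=x^s\theta^{s+i}$. \par
Write $\theta^e=\sum_{i<e}b_i\theta^i$ with $b_i\in B$. Then the following relations hold in $B$:
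\begin{align*}
xu_1&=a^{s+1},\\
xu_{i+1}-au_i&=0\qquad(1\le i\le h-2),\\
x\sum_{i=1}^{h-1}b_{s+i}u_i-au_{h-1}&=-\sum_{i=0}^sb_ix^{s+1-i}a^i.
\end{align*}
The right-hand sides lie in $\mb^3$ because $s\ge2$. \par
Lift the $u_i$ and $b_i$ to $A$, and let $L_0$ be the coefficient matrix of the left-hand sides. The entries of $L_0\uu$ belong to
$$(\mm^3+J')\cap\mm^2=\mm^3+J'\mm\subseteq\q^2+J'(\uu).$$
So there is a matrix $L_1$ over $J'$ such that $(L_0-L_1)\uu$ has entries in $\q^2$. We take for $\Lambda$ the class of $L_0-L_1$ modulo $\mm^2$.
\end{proof}

We fix this matrix $\Lambda$ and denote its signed maximal minors by $\pi_1,\dots,\pi_h$. Modulo $X_1,\dots,X_{d-1}$, one of them is $\pm X^{h-1}$, and another is congruent to $\pm Y^{h-1}$ modulo $X$. Hence they generate an ideal of height two. By the Hilbert-Burch theorem \cite[Theorem 1.4.17]{BH}, the columns of $\Lambda$ generate the syzygies of $\pi_1,\dots,\pi_h$, and the dual complex
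$$0\longrightarrow P(-h)\longrightarrow P(-1)^h\overset{\Lambda^T}{\longrightarrow}P^{h-1}$$
is a free resolution of $C:=\coker\Lambda^T$. So $C$ is Cohen-Macaulay of dimension $d-1$, with Hilbert series
$$H_C(z)=\frac{\sum_{i=0}^{h-2}(h-1-i)z^i}{(1-z)^{d-1}}.$$
In particular, $C$ has multiplicity $\binom h2$. We shall also use the identity
\begin{equation}\label{identity}
\frac{1+z+\cdots+z^{e-1}}{(1-z)^d}+zH_C(z)=\frac{1+hz+z^{h+1}+\cdots+z^{e-1}}{(1-z)^d}.
\end{equation}

\begin{Lemma}\label{lowdegree}
Every non-zero form in the kernel of $P\to G(A)$ has degree at least $e$.
\end{Lemma}

\begin{proof}
Let $T$ be the image of $P$ in $G(A)$, and let $(L,\uu)$ be a $\Lambda$-relation of order $2$. By Lemma \ref{lift}(iii), $G(A)$ is generated over $P$ by $1$ and the column $\uu^*$ of initial forms of $\uu$. The entries of $\Lambda\uu^*$ lie in $T$. Hence $G(A)/T$ is a quotient of $C(-1)$, and it has dimension less than $d$. It follows that $T$ has dimension $d$ and multiplicity $e$. If $T$ is a quotient of $P/(\Phi)$ for a form $\Phi\ne0$, this forces $\deg\Phi\ge e$.
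\end{proof}

The next lemma is the main step. It shows that the only obstruction to raising the order of a relation is an equation of $G(A)$.

\begin{Lemma}\label{raise}
Assume that there is a $\Lambda$-relation of order $n\ge2$. Then either there is a $\Lambda$-relation of order $n+1$, or the kernel of $P\to G(A)$ contains a non-zero form of degree $n+h-1$.
\end{Lemma}

\begin{proof}
Let $(L,\uu)$ be a $\Lambda$-relation of order $n$ and $\Theta=L\uu$. Choose a column $\varphi$ of forms of degree $n$ in $P$ whose image in $G(A)$ is the class of $\Theta$ modulo $\mm^{n+1}$. Let $\Delta_1,\dots,\Delta_h\in\mm^{h-1}$ be the signed maximal minors of $L$. Since $(\Delta_1,\dots,\Delta_h)L=0$, we have $\sum\Delta_i\Theta_i=0$ in $A$. Therefore the form
$$\Psi=\sum_{i=1}^h\pi_i\varphi_i$$
of degree $n+h-1$ maps to zero in $G(A)$. If $\Psi\ne0$, we are done. \par
If $\Psi=0$, then $\varphi=\Lambda\gamma$ for a column $\gamma$ of forms of degree $n-1$. Lift $\gamma$ to a column $\mathbf g$ with entries in $\q^{n-1}$ and put $\uu'=\uu-\mathbf g$. Then $\mm=\q+(\uu')$, and $L\uu'=\Theta-L\mathbf g$ has entries in
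$$\mm^{n+1}=\q^n\mm=\q^{n+1}+\q^n(\uu').$$
So there is a matrix $L_1$ over $\q^n\subseteq\mm^2$ such that $(L-L_1,\uu')$ is a $\Lambda$-relation of order $n+1$.
\end{proof}

\begin{Lemma}\label{stop}
There is no $\Lambda$-relation of order $s+2$.
\end{Lemma}

\begin{proof}
Suppose that $(L,\uu)$ is such a relation, and pass to $B$. Let $U$ be the square matrix formed by the first $h-1$ rows of $L$. Its entries lie in $xB'$, and $\mb^2\subseteq x^2B'$. By the shape of $\Lambda$, the matrix $U/x$ is congruent modulo $xB'$ to a triangular matrix with diagonal entries $1$. As $x$ lies in the Jacobson radical of $B'$, the matrix $U/x$ is invertible over $B'$. \par
The entries of $U\uu$ belong to $x^{s+2}B'$. Hence those of $\uu$ belong to $x^{s+1}B'\subseteq x\mb$. This gives $\mb=(x,a)$, which contradicts $h\ge2$.
\end{proof}

\begin{Theorem}\label{module}
Assume that $c=0$, $h\ge2$ and $e\ge h+2$. Then there is a form $\Psi\in P$ of degree $e$ such that
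$$G(A)\cong P/(\Psi)\oplus C(-1)$$
as graded $P$-modules.
\end{Theorem}

\begin{proof}
For $n\le s$ we have $n+h-1<e$. So Lemmas \ref{start}, \ref{lowdegree} and \ref{raise} give a $\Lambda$-relation $(L,\uu)$ of order $s+1$. By Lemmas \ref{raise} and \ref{stop}, the kernel of $P\to G(A)$ contains a non-zero form $\Psi$ of degree $s+h=e$. Since $s+1\ge3$, we also have $\Lambda\uu^*=0$ in $G(A)$. The generators $1$ and $\uu^*$ therefore define a surjective map
$$E:=P/(\Psi)\oplus C(-1)\longrightarrow G(A).$$

Let $K$ be its kernel. The Hilbert series of $E$ is given by \eqref{identity}. The numerator on the right-hand side of \eqref{identity} takes the value $e$ at $z=1$, and its derivative takes the value
$$h+(h+1)+\cdots+(e-1)=\binom e2-\binom h2=e_1.$$
Hence the Hilbert series of $K$ has the form $(1-z)^2q(z)/(1-z)^d$ with a polynomial $q$. If $K\ne0$, this implies $\dim K\le d-2$. On the other hand, $E$ is a direct sum of Cohen-Macaulay modules of dimensions $d$ and $d-1$. So every non-zero submodule of $E$ has dimension at least $d-1$. We conclude that $K=0$.
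\end{proof}

We can now prove the conjecture.

\begin{Theorem}\label{main}
Let $A$ be a Cohen-Macaulay local ring of dimension $d\ge1$ with $h\ge1$ and $e_1=\binom e2-\binom h2$. Then
$$H_A(z)=\frac{1+hz+z^{h+1}+\cdots+z^{e-1}}{(1-z)^d}.$$
If $h=1$ or $e=h+1$, then $G(A)$ is Cohen-Macaulay. In all other cases $\depth G(A)=d-1$.
\end{Theorem}

\begin{proof}
If $h=1$, then $G(A)$ is a hypersurface ring of degree $e$. If $e=h+1$, then $G(A)$ is Cohen-Macaulay with Hilbert series $(1+hz)/(1-z)^d$ by \cite{Sa1}. The remaining cases follow from Theorem \ref{module} and \eqref{identity}, because the depth of $G(A)$ can be computed over $P$.
\end{proof}

\begin{Corollary}
Assume that $c=0$, $h\ge2$ and $e\ge h+2$. Then \par
{\rm(i)} $e_i=\binom e{i+1}-\binom{h+1}{i+1}$ for all $i\ge2$, \par
{\rm(ii)} $\reg G(A)=e-1$, and every minimal reduction of $\mm$ has reduction number $e-1$.
\end{Corollary}

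\begin{proof}
Assertion (i) follows from the Hilbert series. The summands $P/(\Psi)$ and $C(-1)$ have regularity $e-1$ and $h-1$, respectively. Hence $\reg G(A)=e-1$. When $A$ is Cohen-Macaulay and $\depth G(A)\ge d-1$, the reduction number of every minimal reduction of $\mm$ equals $\reg G(A)$ \cite[Theorem 1.2]{Tr}.
\end{proof}

The following monomial curves illustrate the sharpness of the bound, which is due to Elias \cite{El1}.

\begin{Example}
{\rm Let $h\ge2$, $s\ge2$ and $e=h+s$. Let
$$B=k[[t^e,\ t^{e+1},\ t^{se+s+1},\ t^{se+s+2},\dots,t^{se+e-1}]].$$
This ring has embedding codimension $h$, and $B'=k[[t]]$. For $0\le i<e$, the least exponent in $B$ which is congruent to $i$ modulo $e$ is $\min\{i,s\}e+i$. Hence $e_1=\sum_{i<e}\min\{i,s\}=\binom e2-\binom h2$.}
\end{Example}


\section{Extensions of hypersurface rings}

In this section we assume that $A$ contains a field. Without loss of generality, $A$ is complete and has an infinite coefficient field $k$. Let $S=k[[X_1,\dots,X_d,Y]]$, and let $\nn$ be its maximal ideal. For a finite $S$-module $N$ we put $G(N)=\oplus_{n\ge0}\nn^nN/\nn^{n+1}N$. We denote the Hilbert series and the multiplicity of $G(N)$ by $H_N(z)$ and $e(N)$. \par

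Let $\cc\subset S$ be a perfect ideal of height two with $h$ minimal generators. By the Hilbert-Burch theorem, $\cc$ is generated by the maximal minors of an $h\times(h-1)$ matrix over $\nn$. The transposed matrix is a minimal presentation of the canonical module $\omega_{S/\cc}=\Ext^2_S(S/\cc,S)$. So this module has $h-1$ generators and $h$ relations. Its multiplicity is that of $S/\cc$. \par

By Lemma \ref{planar}, the next theorem applies whenever $h\ge2$ and $e\ge h+\max\{c+2,2c+1\}$.

\begin{Theorem}\label{structure}
Assume that $h\ge2$ and that $(*)$ holds. Let $A_0=k[[x_1,\dots,x_d,a]]$ be the image of $S$ in $A$, and put $N=A/A_0$. Then \par
{\rm(i)} $A_0=S/(f)$ with $\ord f=e$, \par
{\rm(ii)} $N\cong\omega_{S/\cc}$ for a perfect ideal $\cc$ of height two with $h$ minimal generators, and $e(N)=\binom e2-e_1$, \par
{\rm(iii)} there is an exact sequence
$$0\longrightarrow G(A_0)\longrightarrow G(A)\longrightarrow G(N)(-1)\longrightarrow0.$$
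In particular, $H_A(z)=H_{A_0}(z)+zH_N(z)$ and $\depth G(A)\ge\depth G(N)$. The depths are equal if $G(N)$ is not Cohen-Macaulay.
\end{Theorem}

\begin{proof}
Put $\delta=\binom e2-e_1=\binom h2+c>0$. By Lemma \ref{lift}(i), $B'$ is a free $k[[x]]$-module with basis $1,\theta,\dots,\theta^{e-1}$. So $1,a,\dots,a^{e-1}$ span a free submodule of colength $\binom e2$ in $B'$. Its colength in $B$ is $\delta$. \par

The ring $A$ is free of rank $e$ over $R=k[[x_1,\dots,x_d]]$. Let $f\in R[Y]$ be the characteristic polynomial of the multiplication by $a$. As $a$ is nilpotent modulo $x_1,\dots,x_d$, the polynomial $f$ is distinguished. Hence $S/(f)$ is free over $R$ with basis $1,Y,\dots,Y^{e-1}$. By the first paragraph, the map $S/(f)\to A$ becomes injective modulo $x_1,\dots,x_{d-1}$, with cokernel of length $\delta$. So its determinant is non-zero and $A_0=S/(f)$. \par

It follows that $N$ is a non-zero torsion $R$-module of projective dimension one. Thus $N$ is Cohen-Macaulay of dimension $d-1$, and
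$$e(N)\le\ell(N/(x_1,\dots,x_{d-1})N)=\delta.$$
Since $\dim N<d$, the multiplicity of $A_0$ equals that of the ideal $\nn A=\q$ of $A$, which is $e$. This proves (i). In particular, the first Hilbert coefficient of $A_0$ is $\binom e2$. \par

We have $A=A_0+\mm$ and $\mm^n=\nn^{n-1}\mm$. So the image of $\mm^n$ in $N$ is $\nn^{n-1}N$ for $n\ge1$. Put $W_n=(\mm^n\cap A_0)/\nn^nA_0$. Then
$$\ell(W_n)=\ell(A_0/\nn^nA_0)-\ell(A/\mm^n)+\ell(N/\nn^{n-1}N).$$
For $n\gg0$, the right-hand side is a polynomial of degree at most $d-1$ in which $n^{d-1}/(d-1)!$ has the coefficient $e(N)-\delta\le0$. Therefore $e(N)=\delta$, and $\ell(W_n)/n^{d-1}$ tends to zero. \par

Suppose that $W_n\ne0$ for some $n$. Choose $u\in\mm^n\cap A_0$ whose initial form $u^*$ in $G(A_0)$ has degree $i<n$. For every $t$ we have $u\nn^t\subseteq\mm^{n+t}\cap A_0$ and $i+t<n+t$. Hence
$$\ell(W_{n+t})\ge\dim_k u^*G(A_0)_t.$$
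Every non-zero ideal of the hypersurface ring $G(A_0)$ is a module of dimension $d$. So the right-hand side grows like a positive multiple of $t^{d-1}$, a contradiction. Thus $\mm^n\cap A_0=\nn^nA_0$ for all $n$, which gives (iii). The assertions on the depth follow because $G(A_0)$ is Cohen-Macaulay of dimension $d$ and $\dim G(N)=d-1$. \par

It remains to identify $N$. As $A$ is a maximal Cohen-Macaulay module over the Gorenstein ring $A_0$, we have $\Ext^1_{A_0}(A,A_0)=0$. Hence $\Ext^2_S(N,S)\cong\Ext^1_{A_0}(N,A_0)$ is a quotient of $\Hom_{A_0}(A_0,A_0)$. Write it as $S/\cc$. By duality for Cohen-Macaulay modules \cite[Theorem 3.3.10]{BH}, $\cc$ is perfect of height two and $N\cong\omega_{S/\cc}$. Finally, $N/\nn N\cong\mm/\q$ has dimension $h-1$ by Lemma \ref{lift}. So $\cc$ has $h$ minimal generators.
\end{proof}

\begin{Remark}
{\rm For rings containing a field, Theorem \ref{structure} leads to another proof of Theorem \ref{main}. In general, $x_1,\dots,x_d,a$ need not generate the maximal ideal of a subring over which $A$ is finite. Lemma \ref{raise} replaces the subring $A_0$ in that case.}
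\end{Remark}

To treat the defect $c=1$, we need the associated graded module of $N$ when $e(N)=\binom h2+1$.

\begin{Proposition}\label{canonical}
Let $\cc\subset S$ be a perfect ideal of height two with $h\ge2$ minimal generators, and let $N=\omega_{S/\cc}$. If $e(N)=\binom h2+1$, then $G(N)$ is Cohen-Macaulay and
$$H_N(z)=\frac{\sum_{i=0}^{h-2}(h-1-i)z^i+z^{h-1}}{(1-z)^{d-1}}.$$
\end{Proposition}

\begin{proof}
After a linear change of variables, $X'=X_1,\dots,X_{d-1}$ is a system of parameters of $N$ with $\ell(N/X'N)=e(N)$. We denote reduction modulo $X'$ by a bar. Let $r_1,\dots,r_h\in\nn S^{h-1}$ be the relations of $N$. Their linear parts define a map $\lambda:P(-1)^h\to P^{h-1}$, where $P=k[X_1,\dots,X_d,Y]\subset S$. \par

We first study $\bar N$. It is the canonical module of $\bar S/\bar\cc$, so its annihilator is $\bar\cc$. The ideal $\bar\cc$ has colength $\binom h2+1$ and lies in $\nb^{h-1}$, which has colength $\binom h2$. Hence
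$$\nb^h\subsetneq\bar\cc\subsetneq\nb^{h-1},\qquad \nb^h\bar N=0,\qquad\nb^{h-1}\bar N\ne0.$$
In particular, $\ell(\bar N/\nb^{h-1}\bar N)\le\binom h2$. This module is the cokernel of the map
$$(\bar S/\nb^{h-2})^h\longrightarrow(\bar S/\nb^{h-1})^{h-1}$$
given by the $\bar r_i$. The lengths of target and source differ by exactly $\binom h2$. So the map is injective and $\nb^{h-1}\bar N$ has length one. Consequently, $\bar\lambda$ is injective on vectors of forms of degree at most $h-3$. \par

Consider a relation $\sum g_i\bar r_i$, and let $g^*$ be the initial form of the vector $(g_i)$. If $\bar\lambda(g^*)\ne0$, then $\bar\lambda(g^*)$ is the initial form of the relation. Otherwise $\deg g^*\ge h-2$, and the relation has order at least $h$. So $\coker\bar\lambda$ and $G(\bar N)$ agree in degrees at most $h-1$. Counting dimensions, we find that $G(\bar N)$ has the Hilbert function
$$h-1,\ h-2,\ \dots,\ 1,\ 1.$$
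We also find that the kernel of $\bar\lambda$ on vectors of degree $h-2$ has dimension one. \par

Next we lift this kernel to $P$. Let $\pi$ be the vector of signed maximal minors of $\lambda$. Then $\lambda(\pi)=0$, and $\bar\pi\ne0$ because $\bar\cc\not\subseteq\nb^h$. If these minors had no common factor, $\coker\lambda$ would have dimension $d-1$ and multiplicity $\binom h2$ by the Hilbert-Burch theorem. This is impossible, since $\coker\lambda$ maps onto $G(N)$. Dividing $\pi$ by a common factor, we obtain a vector $\sigma$ of forms of degree at most $h-2$ with $\lambda(\sigma)=0$ and $\bar\sigma\ne0$. By the preceding paragraph, $\deg\sigma=h-2$, and $\bar\sigma$ spans the kernel of $\bar\lambda$ in this degree. \par

The relation $\sum\sigma_ir_i$ has order at least $h$. Let $\psi\in P^{h-1}$ be its component of degree $h$. Then $\psi$ maps to zero in $G(N)$. Hence $G(N)/X'G(N)$ is a quotient of
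$$M:=(\coker\bar\lambda)/(\bar\psi).$$
Let $\sum g_i\bar r_i$ be a relation of order $h$. After subtracting a scalar multiple of $\bar\sigma$, the vector $(g_i)$ has order at least $h-1$. So the initial form of the relation lies in $k\bar\psi+\operatorname{im}\bar\lambda$. Since $G(\bar N)_h=0$, we get $M_h=0$. Thus $M=G(\bar N)$, and
$$\ell(G(N)/X'G(N))\le\ell(\bar N)=e(N).$$
It follows that $G(N)$ is Cohen-Macaulay with $G(N)/X'G(N)=G(\bar N)$. This gives the Hilbert series.
\end{proof}

\begin{Theorem}\label{next}
Let $A$ be a Cohen-Macaulay local ring of dimension $d\ge1$ which contains a field. If $e_1=\binom e2-\binom h2-1$, then $\depth G(A)\ge d-1$ and
$$H_A(z)=\frac{1+hz+z^h+z^{h+2}+\cdots+z^{e-1}}{(1-z)^d}.$$
\end{Theorem}

\begin{proof}
If $h\le1$ or $e=h+1$, then $c=0$. So we have $h\ge2$ and $e\ge h+2$. \par
Suppose that $e=h+2$. By the solution of Sally's conjecture \cite{RV1,Wa}, $\depth G(A)\ge d-1$ and $H_A(z)=(1+hz+z^t)/(1-z)^d$ for some $t\ge2$. Then $h+t=e_1=2h$, so that $t=h$. \par
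Suppose that $e\ge h+3$. By Lemma \ref{planar}, Theorem \ref{structure} applies, and $e(N)=\binom h2+1$. By Proposition \ref{canonical}, $\depth G(A)\ge\depth G(N)=d-1$. Moreover, the numerator of $H_A(z)$ is obtained from that of \eqref{identity} by adding $z(1-z)z^{h-1}=z^h-z^{h+1}$.
\end{proof}


\section{Existence and examples}

In this section we prove a converse of Theorem \ref{structure} and use it to show that our rigidity results cannot be extended to $c=2$. Let $k$ be an infinite field and $S=k[[X_1,\dots,X_d,Y]]$ as before. The construction below is a case of the ring condition for the conductor of a finite birational extension of a hypersurface, which was studied by Mond and Pellikaan \cite{MP} and by de Jong and van Straten \cite{JS}.

\begin{Theorem}\label{converse}
Let $\cc\subset S$ be a perfect ideal of height two with $h$ minimal generators. Put $N=\omega_{S/\cc}$ and $\delta=e(N)$. For every $e\ge2\delta+2$ there is a Cohen-Macaulay local $k$-algebra $A$ of dimension $d$, multiplicity $e$ and embedding codimension $h$ with $e_1=\binom e2-\delta$, such that Theorem \ref{structure} applies to $A$ and $A/A_0\cong N$.
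\end{Theorem}

\begin{proof}
Let $L$ be a Hilbert-Burch matrix of $\cc$, with signed maximal minors $\Delta_1,\dots,\Delta_h$. Modulo $d-1$ general linear forms, $\cc$ has colength $\delta$. So $\cc$ contains an element $g$ of order at most $\delta$. Choose $v\in\nn$ such that $f=g^2v$ has order $e$. We can write $f=\sum\Delta_i\Theta_i$ with $\Theta_i\in\nn\cc$. \par

Put $A_0=S/(f)$. The ideal $\cc A_0$ has height one, so it contains a non-zerodivisor. Let $A=A_0:\cc A_0$, taken in the total ring of fractions of $A_0$. Then
$$A/A_0\cong\Ext^1_{A_0}(S/\cc,A_0)\cong N.$$
The square matrix $M=(L\mid\Theta)$ is a presentation of $\cc A_0$, and $\det M=\pm f$. So $M$ and its adjugate form a matrix factorization of $f$. Therefore $A=\Hom_{A_0}(\cc A_0,A_0)$ is a maximal Cohen-Macaulay $A_0$-module, and it is generated by the homomorphisms which send $(\Delta_1,\dots,\Delta_h)$ to the rows of the adjugate \cite{Ei}. The last row gives the element $\pm1$ of $A$. The other rows have entries in $(\Theta_1,\dots,\Theta_h)$. They give elements $u_1,\dots,u_{h-1}$ with $u_i\cc A_0\subseteq\nn\cc A_0$. \par

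It follows that $A=\cc A_0:\cc A_0$ is a ring and that the $u_i$ are integral over $\nn A$. Hence $A$ is a Cohen-Macaulay local ring with residue field $k$, and $\nn A$ is a reduction of its maximal ideal $\mm$. As $\dim N<d$, the multiplicity of $A$ is $e$. \par

Since $\nn A$ is a reduction of $\mm$, we can change the variables linearly so that their images $x_1,\dots,x_d,a$ have the following properties: $x_1,\dots,x_d$ is a superficial sequence of $\mm$, and $x_1,\dots,x_{d-1}$ is a superficial sequence for $N$ (see \cite[Chapter 1]{RV3}). Put $B_0=A_0/(x_1,\dots,x_{d-1})$. Then $B_0\subseteq B$ and $\ell(B/B_0)=\delta$. The ring $B_0=k[[x,a]]$ is a plane curve of multiplicity $e$, and $x$ generates a reduction of its maximal ideal $\nn_0$. \par

Let $B_0'=B_0[a/x]$. For a plane curve one has
$$B_0\cap x^nB_0'=\nn_0^n\quad(n\ge0),\qquad B_0:B_0'=\nn_0^{e-1}=x^{e-1}B_0'.$$
Put $j=e-1-\delta\ge2$. These formulas give
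$$B_0:(B_0+x^jB_0')=B_0\cap x^\delta B_0'=\nn_0^\delta.$$
Since $B_0$ is Gorenstein and $\nn_0^\delta B\subseteq B_0$, we obtain
$$B\subseteq B_0:\nn_0^\delta=B_0+x^jB_0'.$$
Therefore $\mb=\nn_0+(B\cap x^jB_0')\subseteq xB_0'$. This shows that $B'=B_0'$ and $\mb=(x,a)+F_j$. As $2j\ge e$, we also have $F_j^2\subseteq x^eB'=x\nn_0^{e-1}\subseteq x\mb$. So $(*)$ holds. \par

By Lemma \ref{lift}(ii), the embedding codimension of $A$ is at least two, for otherwise $\mm=\nn A$ and $A=A_0$. Now Theorem \ref{structure} applies. Its part (ii) shows that the embedding codimension is $h$ and that $e_1=\binom e2-\delta$.
\end{proof}

\begin{Corollary}\label{all}
Fix $d\ge1$, $h\ge2$ and $c\ge0$. Put $\delta=\binom h2+c$ and let $e\ge2\delta+2$. The Hilbert series of the Cohen-Macaulay local rings with coefficient field $k$ and invariants $d,e,h,c$ are exactly the series
$$\frac{1+z+\cdots+z^{e-1}}{(1-z)^d}+zH_{\omega_{S/\cc}}(z),$$
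where $\cc$ runs through the perfect ideals of height two in $S$ with $h$ minimal generators and $e(S/\cc)=\delta$.
\end{Corollary}

\begin{proof}
We have $e\ge h+2c+2$. So the assertion follows from Lemma \ref{planar} and Theorems \ref{structure} and \ref{converse}.
\end{proof}

The first example shows that the defect $c=2$ does not determine the Hilbert function.

\begin{Example}\label{nonrigid}
{\rm Let $d=1$ and $h\ge3$. In $S=k[[X,Y]]$ consider the ideals
\begin{align*}
\cc_1&=(X^{h+1},\,X^{h-2}Y,\,X^{h-3}Y^2,\dots,\,XY^{h-2},\,Y^{h-1}),\\
\cc_2&=(X^{h},\,X^{h-2}Y,\,X^{h-3}Y^2,\dots,\,XY^{h-2},\,Y^{h}).
\end{align*}
Both have $h$ minimal generators and colength $\binom h2+2$. Since $\nn^h\subseteq\cc_2$ and $\nn^h\not\subseteq\cc_1$, their canonical modules have different Hilbert functions. By Corollary \ref{all}, for every $e\ge h(h-1)+6$ there are two rings with the same $e,h$ and $c=2$ whose Hilbert functions differ. Adjoining power series variables gives such pairs in every dimension.}
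\end{Example}

The second example shows that the bound on the depth also fails for $c=2$.

\begin{Example}\label{depth}
{\rm Let $d=2$ and $S/\cc=k[[t^5,t^6,t^{13}]]$. The semigroup $\langle5,6,13\rangle$ has the pseudo-Frobenius numbers $7$ and $14$. So the canonical module $N$ is the fractional ideal minimally generated by $1$ and $t^7$. Hence $h=3$ and $e(N)=5=\binom32+2$. The initial form of $t^5$ is a parameter of $G(N)$. It kills the initial form of the generator $t^7$, because
$$t^5\cdot t^7=(t^6)^2\cdot1\in\nn^2N.$$
Therefore $\depth G(N)=0$. By Theorems \ref{converse} and \ref{structure}, for every $e\ge12$ there is a two-dimensional Cohen-Macaulay local ring $A$ with
$$h=3,\qquad e_1=\binom e2-\binom32-2,\qquad\depth G(A)=0.$$
Adjoining power series variables gives $\depth G(A)=d-2$ in every dimension $d\ge2$.}
\end{Example}

\begin{Remark}
{\rm Theorem \ref{main} holds for all Cohen-Macaulay local rings, whereas our proof of Theorem \ref{next} uses a coefficient field when $e\ge h+3$. We have not proved Theorem \ref{next} for rings which do not contain a field.}
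\end{Remark}


\end{document}
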